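\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Maximal orders and algebras of arbitrary submonoids of
polycyclic-by-finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a submonoid of a polycyclic-by-finite group. If $K[S]$ is a prime
maximal order, Noetherian or not, then $S$ is shown to be a maximal order in a
dihedral-free group without nontrivial finite normal subgroups. The converse is
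proved for a class of groups containing all the nilpotent-by-finite ones, and
for monoids with the ascending chain conditions on one-sided divisorial ideals.
This extends a theorem of Goffa, Jespers and Okni\'nski. In general the converse
is false, and whether $K[S]$ is a maximal order can depend on the field $K$.
\end{abstract}

\section{Introduction}

This paper takes up the question, studied in \cite{JO,PI,GJO}, of when the
algebra $K[S]$ of a submonoid $S$ of a polycyclic-by-finite group is a prime
maximal order (the book \cite{book} gives an account of the subject). We start
with what is known. For a group $G$, let $\Delta(G)$ be the subgroup of elements
with finitely many conjugates and $\Delta^+(G)$ its torsion subgroup. One calls
$G$ dihedral-free if no infinite dihedral subgroup has a normalizer of finite
index. Brown \cite{brown} proved that the algebra $K[G]$ of a
polycyclic-by-finite group is a prime maximal order if and only if $G$ is
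dihedral-free and $\Delta^+(G)=\{1\}$. The natural analogue for monoids is the
condition
\begin{itemize}
\item[$(*)$] $S$ is a maximal order in its group of quotients $G$, the group $G$
is dihedral-free, and $\Delta^+(G)=\{1\}$.
\end{itemize}
Goffa, Jespers and Okni\'nski \cite[Theorem 2.2]{GJO} showed that $(*)$ is
equivalent to $K[S]$ being a prime maximal order under two hypotheses: $K[S]$ is
Noetherian, and the minimal primes of $S$ meet a certain normal subgroup of
finite index in $G$-invariant sets. The abelian-by-finite case had been treated
in \cite{JO,PI}. It was left open in \cite{GJO} whether there is a monoid
satisfying $(*)$ whose algebra is not a maximal order.

Here we drop both hypotheses. Theorem~\ref{main} says that $(*)$ is always
necessary, and that it is sufficient in two situations. In the first, $S$ is
arbitrary and $G$ satisfies a condition on its hypercentre. This gives a complete
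answer for all submonoids of finitely generated nilpotent-by-finite groups. In
the second, $G$ is arbitrary and $S$ has the ascending chain conditions on
one-sided divisorial ideals. This contains the theorem of \cite{GJO}. In
Section~3 we show that $(*)$ is not sufficient in general, over any field, even
if the divisorial ideals of $S$ form an infinite cyclic group. We also construct
monoids for which the answer depends on the characteristic of $K$. So a criterion
in terms of $S$ alone, valid for all $S$ and $K$, does not exist.

For abelian monoids, Krull domains $K[S]$ were described by Chouinard \cite{cho},
and submonoids of torsion free nilpotent groups were considered in \cite{nil}.
As in the commutative theory, we rely on a form of Gauss' lemma. Zero divisors
are handled by arguments on elements of minimal length and by the
$\Delta$-method \cite{pas}. The choice of generic elements in Section~3 is akin
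to the use of switching elements in \cite{FHTV}.

\section{Algebras of orders in polycyclic-by-finite groups}

Let $K$ be a field, $G$ a polycyclic-by-finite group and $S$ an order in $G$,
that is, a submonoid with $G=SS^{-1}=S^{-1}S$. A fractional ideal is a nonempty
set $A\subseteq G$ with $SAS\subseteq A$ and $cA\cup Ad\subseteq S$ for some
$c,d\in S$. The order $S$ is maximal if each of $xA\subseteq A$ and
$Ax\subseteq A$ implies $x\in S$, for every ideal (equivalently, every fractional
ideal) $A$. In that case $xA\subseteq S$ if and only if $Ax\subseteq S$, and we
write $A^\vee$ for the set of such $x$. Put $A^*=A^{\vee\vee}$, and call $A$
divisorial if $A=A^*$. One has $(AA^\vee)^\vee=S$ and $(AB)^*=(A^*B^*)^*$, and
with this product the divisorial ideals form an abelian group $D(S)$; see
\cite{book,ger}. Under reverse inclusion $D(S)$ is a conditionally complete
lattice ordered group, infima being the closures of unions. The union of all
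fractional ideals is a monoid, denoted by $\St$. A divisorial right (left) ideal
is a nonempty subset of $S$ that is an intersection of sets $xS$ (of sets $Sx$)
with $x\in G$.

Recall that an order $R$ in a simple Artinian ring $Q$ is maximal if
$(I:_lI)=(I:_rI)=R$ for all nonzero ideals $I$, where
$(I:_lI)=\{q\in Q\mid qI\subseteq I\}$ and $(I:_rI)$ is defined symmetrically. If
$\Delta^+(G)=\{1\}$, then $K[G]$ is prime Noetherian, and $K[S]$ is an order in
its ring of quotients $Q$.

We say that $0\ne\beta\in K[G]$ is \emph{pure} if $\supp(\beta)$ lies in a coset
of a torsion free subgroup. Algebras of torsion free polycyclic-by-finite groups
are domains \cite[Theorem 37.5]{cross}. So a pure element and all its nonzero
partial sums are regular in $K[G]$. We often use B.\,H.~Neumann's lemma: a group
is not a finite union of cosets of subgroups of infinite index.

\begin{lemma}\label{min}
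Let $D\subseteq G$ with $DS\subseteq D$, and let $O$ be a right
$K[S]$-submodule of $K[G]$ properly containing $K[D]$. There exist
$0\neq\gamma\in O$ and $g\in\supp(\gamma)\setminus D$ with the following
property. If $\beta\in K[S]$, $O\beta\subseteq K[D]$ and $t\in S$, then
$\gamma t\beta_t=0$, where $\beta_t$ is the partial sum of $\beta$ over the
$b\in\supp(\beta)$ with $gtb\notin D$.
\end{lemma}
\begin{proof}
Choose $0\ne\gamma\in O$ with support disjoint from $D$ and of least size, and
any $g\in\supp(\gamma)$. For $s\in S$, deleting from $\gamma s$ the terms in $D$
leaves an element of $O$. So $\supp(\gamma)s$ is contained in $D$ or disjoint
from $D$. Hence $\gamma t\beta_t$ is the part of $\gamma t\beta$ outside $D$,
which is zero.
\end{proof}

\begin{proposition}\label{gauss}
Let $S$ be a maximal order, let $\beta\in K[S]$ be pure and put
$J=S\supp(\beta)S$. If $\alpha\in K[G]$ and $\alpha S\beta\subseteq K[S]$, then
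$\alpha\in K[J^\vee]$.
\end{proposition}
\begin{proof}
Otherwise Lemma~\ref{min} applies to $D=J^\vee$ and $O=\alpha K[S]+K[D]$. For
$d\in D$, the element $\beta d\in K[S]$ is pure and $O\beta d\subseteq K[D]$. So
$(\beta d)_t=0$ for all $t\in S$. This means that $gJD\subseteq D$. Then
$gJ\subseteq S$, contradicting $g\notin D$.
\end{proof}

Divisorial ideals need not factor into primes, so we use real valued functions in
place of discrete valuations. For a real function $\nu$ on $\St$ and
$X\subseteq\St$, put $\nu(X)=\inf_{x\in X}\nu(x)$, with $\nu(\emptyset)=\infty$.

\begin{lemma}\label{val}
Let $S$ be a maximal order, $g\in\St\setminus S$, and $J$ an ideal with
$J^\vee=S$. Let $\mathcal A$ be the smallest family containing $J$ and all $SxS$,
$x\in\St$, that is closed under products, finite unions and $A\mapsto A^\vee$.
There exists $\nu:\St\to\mathbb R$ with $\nu(g)<0$ and $\nu(S)=\nu(J)=0$ such
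that
$$\nu(SxS)=\nu(x),\qquad \nu(AB)=\nu(A)+\nu(B),\qquad \nu(A^\vee)=-\nu(A)$$
for all $x\in\St$ and $A,B\in\mathcal A$.
\end{lemma}
\begin{proof}
The lattice ordered group $D(S)$ is archimedean. By Bernau's theorem \cite{ber}
it has an embedding $\iota$, preserving all existing infima, into the lattice
ordered group of continuous functions $\Omega\to[-\infty,\infty]$ that are finite
on a dense set, where $\Omega$ is an extremally disconnected compact space. An
infimum in this group agrees with the pointwise infimum outside a meagre set. Now
$A^*=\inf_{x\in A}(SxS)^*$, the family $\mathcal A$ is countable, and
$\iota((SgS)^*)$ is negative on a nonempty open set. By Baire's theorem this open
set has a point $\omega$ at which all $\iota(A^*)$, $A\in\mathcal A$, are finite
and all these infima are pointwise. Put $\nu(x)=\iota((SxS)^*)(\omega)$. Then
$\nu(A)=\iota(A^*)(\omega)$ for $A\in\mathcal A$, and the assertions follow.
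\end{proof}

In particular $\nu(1)=0$ and $\nu(xy)\geq\nu(x)+\nu(y)$. So the \emph{defect}
$$\partial(x_1,\ldots,x_n)=\nu(x_1\cdots x_n)-\nu(x_1)-\cdots-\nu(x_n)$$
is nonnegative. It does not increase if adjacent factors are merged or if an end
factor is deleted. For $0\ne\mu\in K[S]$ we put $\nu(\mu)=\nu(\supp(\mu))$. The
\emph{initial form} of $\mu$ is its partial sum over the elements of value
$\nu(\mu)$.

Our condition on the group is the following.
\begin{itemize}
\item[(H)] $G$ has a torsion free normal subgroup of finite index whose
hypercentre $Z$ has a torsion free centralizer in $G$.
\end{itemize}
It implies $\Delta^+(G)=\{1\}$, since finite normal subgroups centralize $Z$.

\begin{proposition}\label{initial}
Let $S$ be a maximal order, let $G$ satisfy {\rm (H)}, and let $\nu$ be as in
Lemma~\ref{val}. If an ideal $I$ of $K[S]$ contains an element of value less than
$\theta$, then it contains such an element with a pure initial form.
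\end{proposition}
\begin{proof}
Let $1=Z_0\subseteq Z_1\subseteq\cdots\subseteq Z$ be the upper central series of
the subgroup in (H). Its factors are free abelian. The elements of $G$
centralizing all factors form a normal subgroup $N$ of finite index. Let $\Ad$
denote the action of $G$ on the Lie algebra $\mathfrak z$ of the rational Malcev
completion of $Z$ (see \cite{segal}). An element outside $N$ acts on some factor
nontrivially and with finite order. So $\Ad x$ is unipotent exactly when
$x\in N$. In particular torsion elements of $N$ centralize $Z$, whence $N$ is
torsion free.

Choose $\mu\in I$ with $r=\nu(\mu)<\theta$ so that the support $X$ of its initial
form $\gamma$ meets as few cosets of $N$ as possible and, subject to this, is as
small as possible. Suppose that $\gamma$ has nonzero components
$\gamma_1,\gamma_2$ in two different cosets, with supports $X_1,X_2$. We derive a
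contradiction. Put $B=SXS$, and choose $\eps>0$ so that $r+\eps\le\theta$ and all
terms of $\mu-\gamma$ have value at least $r+\eps$.

\medskip\noindent\emph{Step 1: the elements of $X$ are interchangeable.}
If $s,s'\in S$ and $\nu(sXs')<r+\eps$, then the initial form of $s\mu s'$ is a
partial sum of $s\gamma s'$. By minimality, $\nu$ is constant on $sXs'$. For
$x,x'\in\St$ and $a\in X$, the infimum of $\nu(uxax'u')$ over $u\in(SxS)^\vee$
and $u'\in(Sx'S)^\vee$ equals $r+\partial(x,a,x')$. Since $ux,x'u'\in S$, we get
\begin{equation}\label{e1}
\partial(x,a,x')<\eps\ \Longrightarrow\ \nu(xa'x')=\nu(xax')
\quad\mbox{for all } a'\in X.
\end{equation}

\noindent\emph{Step 2: a commutation relation.}
Let $\Sigma=\{t\in G\mid tX_1\subseteq N,\
\gamma_1t\gamma_2=\gamma_2t\gamma_1\}$. For $a\in X_1$ we claim that
\begin{equation}\label{e2}
t\in B^\vee,\quad ta\in N,\quad \nu(ata)<r+\eps\ \Longrightarrow\ t\in\Sigma.
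\end{equation}
Indeed, $\nu$ is constant on $XtX$ by Step 1, and
$\gamma_1t,t\gamma_1\in K[S\cap N]$. So if $\gamma_1t\gamma-\gamma t\gamma_1$ is
nonzero, it is the initial form of $\gamma_1t\mu-\mu t\gamma_1\in I$ and has
value less than $\theta$. It meets fewer cosets of $N$ than $\gamma$ does. Hence
it is zero, and (\ref{e2}) follows.

The elements $\gamma_1,\gamma_2$ are units of $Q$. So $\Sigma$ is either a coset
$Ct_0$ of the centralizer $C$ of $\gamma_1^{-1}\gamma_2$ in $N$, or it is empty,
and then we put $C=\{1\}$. As $\gamma_1t\gamma_2\neq0$, each $t\in\Sigma$
satisfies an equation $atb'=a'tb$ with $a,b\in X_1$ and $a',b'\in X_2$. The
solutions of one such equation form a coset of $C_G(a^{-1}a')$. By Neumann's
lemma we can fix $a\in X_1$ and $a'\in X_2$ so that $w=a^{-1}a'$ has finitely many
conjugates under $C$. Since $G$ is residually finite, it has a normal subgroup
$M\subseteq N$ of finite index $k$ modulo which these conjugates are distinct.
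Then $C\cap M$ centralizes $w$. Note that $w\notin N$, so $k\ge2$.

\medskip\noindent\emph{Step 3: removing the restriction $t\in B^\vee$.}
Put $\eps_1=\eps/k^2$ and let $\mathcal P$ be the set of $p\in M$ such that
$pwp^{-1}$ commutes with $w$. We claim that
\begin{equation}\label{e3}
t\in\St,\quad ta\in M,\quad \partial(a,t,a)<\eps_1\ \Longrightarrow\
ta\in\mathcal P.
\end{equation}
Let $p=ta$, $A=BtB$ and $m=k^2$. Then $tBA^\vee\subseteq B^\vee$ and
$$\nu\bigl((SataA^\vee)^mSaS\bigr)=r+m\,\partial(a,t,a)<r+\eps.$$
So there are $q_j=tax_ja\in B^\vee a$, with $x_j\in A^\vee$, such that
$\nu(aq_1\cdots q_m)<r+\eps$. Since $q_j\in S$ and $aq_j\in Sa$, the same
inequality holds for every $aq_i\cdots q_j$. Of the $m+1$ initial products
$q_1\cdots q_j$, at least $k+1$ lie in one coset of $M$. So the sequence
$q_1,\ldots,q_m$ has $k$ adjacent nonempty blocks whose products $p_1,\ldots,p_k$
lie in $M$. By (\ref{e2}), all $p_i$ and $p_1p_2$ lie in $\Sigma a$. Hence
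$p_1\in C$ and $\Sigma a=C$. In particular each $p_i$ commutes with $w$.

Write $ap_1\cdots p_k$ as a product of the factors $a$, $t$ and $x_j$. Their
values add up to at least $r$, because $\nu(x_j)\geq-2r-\nu(t)$. So the defect is
less than $\eps$. Replace by $a'=aw$, one at a time, the first factor $a$ in
$p_1$ and the last factor $a$ in each of $p_1,\ldots,p_{k-1}$. By (\ref{e1}) the
value of the product does not change. The new product is $ap^*$, where
$$p^*=(pwp^{-1})\,p_1w\cdots p_{k-1}w\,p_k=(pwp^{-1})\,w^{k-1}p_1\cdots p_k
\in M\cap B^\vee a.$$
By (\ref{e2}), $p^*\in C\cap M$. So $p^*$ commutes with $w$, and (\ref{e3})
follows.

\medskip\noindent\emph{Step 4: there exists $y\in Z\cap M$ that commutes with all
$p\in\mathcal P$ and satisfies $py^{\pm1}\notin\mathcal P$ for all
$p\in\mathcal P$.}
Let $\tau$ be the semisimple part of $\Ad w$. As $w\notin N$, the space
$\mathfrak z_1=(\tau-1)\mathfrak z$ is nonzero, and $\Ad w-1$ is invertible on it.
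Let $L$ be the group of all $x\in N$ such that $\Ad x$ commutes with $\tau$. If
$p\in\mathcal P$, then $c=pwp^{-1}w^{-1}\in N$ commutes with $w$. So $c\in L$,
and $\Ad(pwp^{-1})=\Ad(c)\Ad(w)$ has semisimple part $\tau$. Thus $p\in L$. The
unipotent group $\Ad L$ fixes a nonzero vector of $\mathfrak z_1$. Hence $L$
centralizes some $y\in Z\cap M$ with $0\ne\log y\in\mathfrak z_1$.

Suppose that $p,py\in\mathcal P$. Then $(py)w(py)^{-1}w^{-1}=cc'$ with
$c'=ywy^{-1}w^{-1}\in Z$, so $c'$ commutes with $w$. Therefore
$w^jyw^{-j}=c'^{-j}y$, and $(\Ad w)^j\log y$ is a polynomial in $j$ by the
Campbell--Hausdorff formula. So a power of $\Ad w-1$ kills $\log y$, which is
impossible. The same applies to $y^{-1}$.

\medskip\noindent\emph{Step 5: a sequence of products of small defect.}
Choose finite sets $E_i\subseteq Z_i$ whose images in $Z_i/Z_{i-1}$ are
$G$-invariant and generate this group as a monoid. Take $z\in S$ with
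$E_iz\subseteq S$ for all $i$, and $\eta_n>0$ with $\sum\eta_n<\eps_1/4$. Put
$d_0=a$. Given $d_n\in S$, Lemma~\ref{val} yields $u_1,\ldots,u_{2k}\in SzS$ with
$\partial(d_n,u_1,d_n,\ldots,u_{2k},d_n)<\eta_n$. Three of the $2k+1$ products
$u_1d_n\cdots u_jd_n$ lie in one coset of $M$. So there are $x_n,x_n'\in SzS$ with
$$x_nd_n,\ x'_nd_n\in M,\qquad \partial(d_n,x_n,d_n,x_n',d_n)<\eta_n.$$
Put $s_n=x_nd_nx_n'd_n$ and $d_{n+1}=d_ns_n$. Then $d_n\in aS\cap Sa\cap aM$. The
defects $\partial(a,a^{-1}d_n)$ and $\partial(d_na^{-1},a)$ grow by at most
$\eta_n$ in passing from $n$ to $n+1$, so they stay below $\eps_1/4$. Applying
(\ref{e3}) to $t=a^{-1}d_nxd_na^{-1}$, we get
\begin{equation}\label{e4}
x\in S,\quad xd_n\in M,\quad\partial(d_n,x,d_n)<\eps_1/2\ \Longrightarrow\
a^{-1}d_nxd_n\in\mathcal P.
\end{equation}
Taking $x=x_n$, $x_n'$ and $x_nd_nx_n'$, we see that $a^{-1}d_n\in\mathcal P$ for
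all $n$, and that $y$ commutes with $x_nd_n$ and $x_n'd_n$.

We show by induction on $i$ that, for all $e\in Z_i$ and $m\geq0$, one has
$es_m\cdots s_n\in S$ for large $n$. Let $\Xi$ be the set of $e\in Z_i$ all of
whose conjugates have this property for all $m$. It contains $Z_{i-1}$. It is
closed under products, since $e's_m\cdots s_n=s\in S$ gives
$ee's_m\cdots s_n=s(s^{-1}es)$. If $e$ is conjugate to an element of $E_i$ and
$s_m=uzu'$ with $u,u'\in S$, then $es_m=u(e_1z)u'e_2\in Se_2$ for some
$e_1\in E_i$ and $e_2\in Z_{i-1}$. So $E_i\subseteq\Xi$, and thus $\Xi=Z_i$.

In particular $d_ny^{\pm1}=ay^{\pm1}s_0\cdots s_{n-1}\in S$ for large $n$. For
such $n$ put $f_n^\pm=\nu(d_ny^{\pm1})-\nu(d_n)$. From
$d_{n+1}=(d_ny)x_n(d_ny^{-1})x_n'd_n$ we get $f_n^++f_n^-<\eta_n$. On the other
hand, let $x=x_n(d_ny^{\pm1})x_n'$. Then
$a^{-1}d_nxd_n=a^{-1}d_{n+1}y^{\pm1}$ lies in $M\setminus\mathcal P$ by Step 4.
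So (\ref{e4}) gives
$$\nu(d_{n+1}y^{\pm1})\geq
2\nu(d_n)+\nu(x_n)+\nu(d_ny^{\pm1})+\nu(x_n')+\eps_1/2.$$
Hence $f_{n+1}^\pm\geq f_n^\pm+\eps_1/4$. Both sequences tend to infinity while
their sum is bounded above, a contradiction.
\end{proof}

For groups not satisfying (H) we need to know where zero products occur. Call a
subset of $G$ \emph{thin} if it is covered by finitely many cosets of
centralizers of nontrivial elements of finite order.

\begin{lemma}\label{thin}
{\rm (i)} If $\alpha,\beta\in K[G]$ are nonzero, then
$\{x\in G\mid\alpha x\beta=0\}$ is thin.

{\rm (ii)} If $G$ is dihedral-free and $\Delta^+(G)=\{1\}$, then
$S\not\subseteq\langle h\rangle Y$ for every $h\in G$ and every thin set $Y$.
\end{lemma}
\begin{proof}
(i) Suppose $\alpha x\beta=0$, and list the equations $axb=a'xb'$ that hold with
$a,a'\in\supp(\alpha)$ and $b,b'\in\supp(\beta)$. Their common solutions form a
coset $Cx$ with $\alpha Cx\beta=0$, and only finitely many cosets arise. So it is
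enough to prove that if $\alpha C\beta=0$ for a subgroup $C$, then a subgroup of
finite index in $C$ centralizes a nontrivial torsion element.

We may assume that $1$ lies in both supports. Let $E$ be the group of elements
with finitely many $C$-conjugates, and let $\alpha_0,\beta_0$ be the parts of
$\alpha,\beta$ in $K[E]$. Let $C_0$ be the centralizer of $\supp(\alpha_0)$ in
$C$. For $c\in C_0$ we have $\alpha_0\beta=-c^{-1}(\alpha-\alpha_0)c\beta$. If
$z\in\supp(\alpha_0\beta)$, then each $c\in C_0$ satisfies one of finitely many
equations $c^{-1}ac\,b=z$ with $a\notin E$, contrary to Neumann's lemma. So
$\alpha_0\beta=0$, whence $\alpha_0\beta_0=0$. Thus $E$ is not torsion free, as
required.

(ii) Suppose otherwise. The monoid $S$ maps onto every finite quotient of $G$, so
it is dense in the profinite topology. Products of two subgroups of $G$ are
closed in this topology \cite{LW}. Hence $G$ is a finite union of closed sets
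$\langle h\rangle xC$, where $C=C_G(w)$ and $w\ne1$ has finite order, and one of
them has an interior point. After a translation, $N\subseteq\langle y\rangle C$
for a conjugate $y$ of $h$ and a normal subgroup $N$ of finite index. Put $L=NC$.
Replacing $y$ by a power, we get $L=\langle y\rangle C$. The index $[L:C]$ is
infinite, since $w\notin\Delta^+(G)$.

Let $B$ be the core of $C$ in $L$, and let $A/B$ be a nontrivial abelian normal
subgroup of the infinite group $L/B$. Then $AC=\langle y^m\rangle C$ with
$m\neq0$, so we may assume $L=AC$. Now $A_0=A\cap C$ is normal in $L$. The group
$L$ acts by affine maps on the infinite abelian group $V=A/A_0$, identified with
$L/C$, and $\langle y\rangle$ is transitive. If $V$ has rank $n$, then $y$ induces
an affine map of $\mathbb F_p^n$ of order $p^n$ for every prime $p$. For $p>n$ the
group $GL_{n+1}(\mathbb F_p)$ has no element of order $p^2$. So $n=1$.

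Let $xA_0$ generate an infinite cyclic characteristic subgroup of $V$, and let
$C_1$ be its centralizer in $C$. Then $[C:C_1]\le2$, $A_0\subseteq C_1$, the
element $x$ normalizes $C_1$, and $\langle x\rangle C_1$ has finite index in $G$.
As $\Delta^+(G)=\{1\}$, the centre of $C_1$ is torsion free. Therefore
$w\notin C_1$ and $w^2=1$. So $w$ and $x^{-1}wx$ are involutions centralizing
$C_1$, with product in $x^2A_0$. They generate an infinite dihedral group
normalized by $\langle x^2\rangle C_1$, a contradiction.
\end{proof}

\begin{proposition}\label{acc}
Let $S$ satisfy $(*)$ and the ascending chain conditions on divisorial right and
left ideals. Let $g\in\St$, and let $J$ be an ideal with $J^\vee=S$. If
$\{t\in S\mid gtb\notin S\}$ is thin for every $b\in J$, then $g\in S$.
\end{proposition}
\begin{proof}
Put $Y(x)=\{t\in S\mid xt\notin S\}$. By the chain condition on the right there
is a finite set $J_0\subseteq J$ such that $xJ_0\subseteq S$ implies
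$xJ\subseteq S$, and so $x\in S$. Hence $Y(g)$ is thin. Suppose $g\notin S$. Put
$A=S\cup SgS$ and choose a maximal proper divisorial ideal $P\supseteq A^\vee$.
The set $T=\{x\in P^\vee\mid Y(x)\mbox{ is thin}\}$ satisfies $STS\subseteq T$.
It contains $gA^\vee P^\vee$, as $A^\vee P^\vee\subseteq S$. It is not contained
in $S$, for otherwise $P^\vee\subseteq(AA^\vee)^\vee=S$. Choose
$v\in T\setminus S$ with $S\cap v^{-1}S$ maximal. Then
\begin{equation}\label{e5}
s,t\in S,\quad sv\notin S,\quad vt\notin S\ \Longrightarrow\ svt\notin S.
\end{equation}
By the maximality of $P$ we have $(S\cup SvS)^*=P^\vee$. As $D(S)$ is a group,
$vSv\not\subseteq P^\vee$. Choose $s\in S$ and $u'\in P$ with $vsvu'\notin S$,
and put $h=vs\in T$.

We claim that $h^nv\notin(P^n)^\vee$ for $n\geq0$, where $P^0=S$. This is clear
for $n=0$. Let $u\in P^n$ with $uh^nv\notin S$. Since $uh^n$ and $svu'$ lie in
$S$, (\ref{e5}) gives $uh^{n+1}vu'\notin S$. So $uh^{n+1}v\notin P^\vee$, which
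proves the claim for $n+1$. Because $Pv\subseteq S$, it follows that
$h^{n+1}\notin(P^n)^\vee$, whereas $1,h,\ldots,h^n\in(P^n)^\vee$.

If $c\in S$ and $h^nc\in S$ for all $n$, then the divisorial left ideals
$S\cap(P^n)^\vee c$ form a strictly ascending chain. So for each $c\in S$ there is
$n\geq0$ with $h^nc\in S$ and $h^{n+1}c\notin S$. Thus
$S\subseteq\langle h\rangle Y(h)$, contrary to Lemma~\ref{thin}(ii).
\end{proof}

We now come to the main result.

\begin{theorem}\label{main}
Let $S$ be a submonoid of a polycyclic-by-finite group and let $K$ be a field. If
$K[S]$ is a prime maximal order, then $S$ is a maximal order in its group of
quotients $G$, the group $G$ is dihedral-free, and $\Delta^+(G)=\{1\}$.
Conversely, these conditions imply that $K[S]$ is a prime maximal order, provided
that
\begin{itemize}
\item[{\rm (a)}] $G$ satisfies {\rm (H)}, or
\item[{\rm (b)}] $S$ satisfies the ascending chain conditions on divisorial right
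and left ideals.
\end{itemize}
\end{theorem}
\begin{proof}
Assume first that $K[S]$ is a prime maximal order. If $aS\cap bS=\emptyset$, then
the sum of the right ideals $a^nbK[S]$ is direct, which is impossible in a Goldie
ring. By symmetry, $S$ is an order in a group $G$. Considering the ideals $K[J]$
shows that $S$ is a maximal order. Nonzero ideals of $K[G]$ meet $K[S]$, so
$K[G]$ is prime and $\Delta^+(G)=\{1\}$. Hence $\Delta=\Delta(G)$ is free abelian,
and $G$ acts on it through a finite group.

Suppose that $G$ is not dihedral-free. Choose $D$ maximal among the infinite
dihedral subgroups with normalizer of finite index. Write
$D=\langle a,\tau\rangle$ with $\tau^2=1$ and $\tau a\tau=a^{-1}$. Then
$a\in\Delta$ and $\tau\notin\Delta$. Put $L=N_G(\langle a\rangle)$, which contains
$\Delta$, and let $E/\langle a\rangle=\Delta^+(L/\langle a\rangle)$. Then
$D\subseteq E$. The torsion elements of $C_E(a)$ form a finite normal subgroup of
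$L$, so $C_E(a)$ is infinite cyclic and $E$ is infinite dihedral. Thus $D=E$ is
normal in $L$.

Let $B=(1-a)K[G]+(1-\tau)K[G]$, the right ideal generated by all $1-d$ with
$d\in D$. Then $A=\bigcap_{x\in G}x^{-1}Bx$ is an ideal of $K[G]$. Let $\lambda$
be the product of the elements $1-a'$ over the conjugates $a'\neq a^{\pm1}$ of
$a$. We have $\lambda\in x^{-1}Bx$ for $x\notin L$, while
$\lambda B\subseteq B=x^{-1}Bx$ for $x\in L$. So $\lambda B\subseteq A$. In
particular the nonzero central element $\delta=\lambda(1-a)(1-a^{-1})$ lies in
$A$. The element $q_0=(1-a)^{-1}(1+\tau)\in Q$ satisfies $q_0(1-\tau)=0$ and
$q_0(1-a)=1-a^{-1}\tau$, so $q_0B\subseteq B$. Therefore $q=\lambda q_0$
satisfies $qA\subseteq A$ and $\delta q\in K[G]$. Each $a'$ above has infinite
order modulo $\langle a\rangle$, because $G$ acts on $\Delta$ through a finite
group. So $\lambda\notin(1-a)K[\Delta]$, and hence $q\notin K[G]$.

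Put $I=A\cap K[S]\neq0$. Choose $s,c\in S$ such that $s\delta q$ and the pure
element $\beta=c\delta$ lie in $K[S]$, and fix $b\in\supp(\beta)$. For
$\alpha\in sqI\subseteq A$ we have
$\alpha S\beta=\delta\alpha Sc\subseteq K[S]$. By Proposition~\ref{gauss},
$b\alpha\in K[S]\cap A=I$. So $bsqI\subseteq I$, whence $bsq\in K[S]$ and
$q\in K[G]$. This contradiction shows that $G$ is dihedral-free.

Conversely, assume $(*)$, and let $I$ be a nonzero ideal of $K[S]$. For $s\in S$
the right ideals $s^{-n}IK[G]$ of the Noetherian ring $K[G]$ form an ascending
chain. So $s^{-1}IK[G]=IK[G]$, and $IK[G]$ is a two-sided ideal. By Brown's
theorem,
\begin{equation}\label{e6}
(I:_lI)\subseteq K[G].
\end{equation}
Let $N$ be a torsion free normal subgroup of finite index. The ideal $IK[G]$
contains a regular element, so it has full rank as a right module over the
Noetherian domain $K[N]$ and meets $K[N]$ nontrivially. Clearing denominators, we
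see that $I$ contains a pure element.

By symmetry it suffices to prove that $O=(I:_lI)$ equals $K[S]$. The union $J$ of
the supports of the elements of $I$ is an ideal of $S$. Passing from $I$ to
$IK[J^\vee]$ replaces $J$ by $JJ^\vee$ and can only enlarge $O$. So we may assume
$J^\vee=S$. Suppose $O\neq K[S]$, and take $\gamma$ and $g\notin S$ from
Lemma~\ref{min} with $D=S$. Then
\begin{equation}\label{e7}
\gamma t\beta_t=0\quad\mbox{for all }\beta\in I,\ t\in S.
\end{equation}
Moreover $g\in\St$, by Proposition~\ref{gauss} applied to $\gamma$ and a pure
element of $I$.

In case (a), choose $\nu$ as in Lemma~\ref{val}. Since $\nu(J)=0<-\nu(g)$,
Proposition~\ref{initial} gives $\beta\in I$ with $\nu(g)+\nu(\beta)<0$ and with a
pure initial form $\beta_0$. Put $X=\supp(\beta-\beta_0)$ and $A=S\cup SgSXS$.
Then
$$\nu(A)=\min\{0,\nu(g)+\nu(X)\}>\nu(g)+\nu(\beta).$$
So there are $t\in S$, $b\in\supp(\beta_0)$ and $u\in A^\vee\subseteq S$ with
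$\nu(gtbu)<0$, whereas $gtXu\subseteq S$. Thus $(\beta u)_t$ is a nonzero partial
sum of the pure element $\beta_0u$. It is regular, contrary to (\ref{e7}).

In case (b), let $b\in J$ and choose $\beta\in I$ with $b\in\supp(\beta)$. If
$gtb\notin S$, then by (\ref{e7}) we have $\gamma t\beta'=0$ for one of the
finitely many nonzero partial sums $\beta'$ of $\beta$. By Lemma~\ref{thin}(i),
the set of such $t$ is thin. Proposition~\ref{acc} gives $g\in S$, again a
contradiction.
\end{proof}

Condition (b) holds whenever $K[S]$ is Noetherian, so the theorem of \cite{GJO} is
a special case, and its invariance hypothesis is not needed. Condition (H) is
trivially true for torsion free groups, and it is preserved by finite direct
products. It also holds if $G$ is nilpotent-by-finite and $\Delta^+(G)=\{1\}$,
since one can take $Z$ of finite index, and then $C_G(Z)\subseteq\Delta(G)$.

\begin{corollary}
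Let $S$ be any submonoid of a finitely generated nilpotent-by-finite group. Then
$K[S]$ is a prime maximal order if and only if $S$ satisfies $(*)$.
\end{corollary}

For instance, let $A$ be the additive group of integer polynomials of degree at
most two, and let $A^+$ consist of those that are nonnegative on $\mathbb R$. The
infinite dihedral group $D$ acts by the substitutions $x\mapsto\pm x+n$, and
$S=A^+\rtimes D$ is an order in $G=A\rtimes D$. Its ideals are the sets $JD$ with
$J$ an invariant ideal of $A^+$. If $p+J\subseteq J$ and $j\in J$, then
$np+j\geq0$ for all $n\ge 0$, so $p\in A^+$. Thus $S$ is a maximal order. Also
$\Delta(G)$ is the central subgroup of constants. So $K[S]$ is a prime maximal
order, although $G$ has torsion and is not abelian-by-finite, and $S$ is not
finitely generated (the $(mx-1)^2$, $m\geq1$, span extreme rays in distinct
orbits).

\section{Maximal orders whose algebras are not maximal orders}

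Let $\Gamma\ne\{1\}$ be a torsion free polycyclic-by-finite group with
$\Delta(\Gamma)=\{1\}$. An example is $\mathbb Z^2\rtimes\mathbb Z$, with the
action given by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Let
$W\neq\{1\}$ be a finite abelian group and $\sigma$ an automorphism of $W$ with
$\sigma^2=1$. Form the wreath product $H=\Gamma^W\rtimes W$, and extend $\sigma$
to $H$ by letting it permute the coordinates. We identify $\Gamma$ with the
diagonal of $\Gamma^W$, which is fixed by $W$ and by $\sigma$. Put
$C=\Gamma\times W$ and fix $1\ne c\in\Gamma$. Note that the centralizer in
$\Gamma$ of any element of $H\setminus W$ has infinite index in $\Gamma$.

\begin{proposition}\label{length}
There is a $\sigma$-invariant function $f:H\to\{0,1,2,\ldots\}$ such that
\begin{itemize}
\item[{\rm (i)}] $f(1)=0$ and $f(st)\le f(s)+f(t)$ for all $s,t\in H$;
\item[{\rm (ii)}] for all $s,t\in H$ there is $g\in H$ with
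$f(sgt)=f(s)+f(g)+f(t)$;
\item[{\rm (iii)}] $f(cw)=2$ and $f(cwhcw')\le f(h)+3$ for all $w,w'\in W$ and
$h\in H\setminus C$.
\end{itemize}
\end{proposition}
\begin{proof}
By a potential we mean a finitely supported function $\phi:H\to\mathbb Z$ such
that, for all $z\in H$ and $w\in W$,
$$\phi(zw)=\phi(z)=\phi(\sigma(z)),\qquad
\phi(cwz)-\phi(z)\le\begin{cases}2&\mbox{if }z\in C,\\
1&\mbox{if }z\notin C.\end{cases}$$
Put $|g|_\phi=\max_z(\phi(gz)-\phi(z))$. This is a nonnegative, subadditive and
$\sigma$-invariant function of $g$. If $h\notin C$, then $z$ and $hcw'z$ do not
both lie in $C$, so $|cwhcw'|_\phi\le|h|_\phi+3$. We construct potentials
$\phi_0,\phi_1,\ldots$, write $f_n(g)=\max_{i\le n}|g|_{\phi_i}$, and put
$f=\sup_n f_n$.

Start with $\phi_0=1_{cW}-1_W$ and $\phi_1=1_{z_0W}$, where $z_0\in\Gamma^W$ has
its only nontrivial coordinate at $1\in W$. Then $f_1=2$ on $cW$, and
$f_1(g)\geq1$ for all $g\ne1$. Enumerate $H\times H$ as $(s_n,t_n)$, $n\geq1$. We
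shall also choose finite $\sigma$-stable sets
$E_1\subseteq E_2\subseteq\cdots$ with $cW\cup\{s_n,t_n\}\subseteq E_n$ and
$f_{n+1}=f_n$ on $E_n$. Then $f=f_n$ on $E_n$, so $f$ is finite and satisfies (i)
and (iii).

Suppose that $\phi_0,\ldots,\phi_n$ and $E_n$ are given, and write
$(s,t)=(s_n,t_n)$. Let $m\geq1$ bound the absolute values of these potentials.
Choose $\phi,\psi$ among them, and $x,y\in H$, with
$$\phi(sx)-\phi(x)=f_n(s),\qquad\psi(y)-\psi(t^{-1}y)=f_n(t).$$
Make $H$ into a locally finite graph by joining $z$ to $ez$ for $e\in E_n$. Right
translations and $\sigma$ are automorphisms of this graph. Let $B_0$ be a finite
set, stable under $\sigma$ and right multiplication by $W$, that contains
$x,sx,y,t^{-1}y$, the supports of $\phi$ and $\psi$, and all neighbours of these
supports. Put $\chi(z)=\max\{0,4m-\operatorname{dist}(z,B_0)\}$. Let $B$ be the
finite set consisting of the support of $\chi$ and its neighbours. By Neumann's
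lemma there is $u\in\Gamma$ with
\begin{equation}\label{e8}
B\cap Bu=\emptyset,\qquad xu(y^{-1}z)u^{-1}\notin B\quad\mbox{for all }
z\in B\setminus yW.
\end{equation}
Define
$$\rho(z)=(\phi+\chi)(zu^{-1})+(\psi-\chi)(z).$$
This function is invariant under $\sigma$ and right multiplication by $W$. The
first summand changes only along edges inside $Bu$, and the second only along
edges inside $B$. Also, $\chi$ is constant on the edges meeting the support of
$\phi$ or $\psi$. So the increment of $\rho$ along an edge $(z,ez)$ is at most
$1$, or equals that of $\psi$ along this edge, or equals that of $\phi$ along
$(zu^{-1},ezu^{-1})$. As $u\in C$ and $f_n\geq1$ on $H\setminus\{1\}$, it follows
that $\rho$ is a potential and that $|e|_\rho\le f_n(e)$ for $e\in E_n$. Put
$\phi_{n+1}=\rho$ and $g=xuy^{-1}$, and choose $E_{n+1}$ so that it contains $g$.

For $z\in yW$ we have $\rho(gz)-\rho(z)=\phi(x)-\psi(y)+8m\geq6m$. For
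$z\notin yW$, (\ref{e8}) shows that $z\notin B$ or $gz\notin Bu$. Now
$|\rho|\le5m$ everywhere, $\rho\geq-m$ outside $B$, and $\rho\le m$ outside $Bu$.
So in this case $\rho(gz)-\rho(z)\le6m$. Since $f_n\le2m$, we obtain
$f(g)=f_{n+1}(g)=\rho(xu)-\rho(y)$. Therefore
$$f(sgt)\geq\rho(sxu)-\rho(t^{-1}y)=f(s)+f(g)+f(t),$$
which proves (ii).
\end{proof}

\begin{theorem}\label{counter}
Let $G=H\rtimes\langle\pi\rangle$, where $\pi$ has infinite order and acts as
$\sigma$, and let $S=\{h\pi^n\mid h\in H,\ n\geq2f(h)\}$.
\begin{itemize}
\item[{\rm (i)}] $S$ satisfies $(*)$, and $D(S)$ is infinite cyclic.
\item[{\rm (ii)}] If $e\,\sigma(e)=0$ for some $0\ne e\in K[W]$, then $K[S]$ is
not a maximal order.
\item[{\rm (iii)}] If $\sigma=1$ and the characteristic of $K$ does not divide
$|W|$, then $K[S]$ is a prime maximal order.
\end{itemize}
\end{theorem}
\begin{proof}
(i) An element of $\Delta(G)$ centralizes a subgroup of finite index in
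$\Gamma^W$. So it permutes the coordinates trivially and has trivial component in
$\Gamma^W$. Hence $\Delta(G)$ is the central subgroup of those $\pi^n$ with
$\sigma^n=1$. It follows that $\Delta^+(G)=\{1\}$ and that $G$ is dihedral-free.

Clearly $S$ is a monoid with $\pi S=S\pi$ and $G=\bigcup_n\pi^{-n}S$. Put
$\nu(h\pi^n)=n-2f(h)$. Parts (i) and (ii) of Proposition~\ref{length} give
$\nu(xSy)=\nu(x)+\nu(y)$ for all $x,y\in G$. So $\nu(xJ)=\nu(Jx)=\nu(x)+\nu(J)$
for every fractional ideal $J$. Hence $S$ is a maximal order and
$J^\vee=\pi^{-\nu(J)}S$.

(ii) Put $R=K[S]$ and $q=ce\pi^3$. As $f=2$ on $cW$, we have $q\notin R$ and
$q\pi,\pi q\in R$. Let $s\in S$. If $s\in\pi S$, then $qsq\in Rq$. Otherwise
$s=h\pi^{2f(h)}$ and
$$qsq=c\,e\,\sigma(h)\,c\,\sigma(e)\,\pi^{2f(h)+6}.$$
If $h\in C$, this is zero, because $e$ is central in $K[C]$. If $h\notin C$, it
lies in $R$ by Proposition~\ref{length}(iii). So $T=R+RqR$ is a ring. Then
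$I=\pi T$ is a nonzero ideal of $R$ with $Iq\subseteq I$, and $R$ is not a maximal
order.

(iii) Let $I$ be a nonzero ideal of $R=K[S]$ and $O=(I:_lI)$. The proof of
(\ref{e6}), and of the existence of a pure element in $I$, used only $(*)$. So
Proposition~\ref{gauss} gives $O\subseteq\pi^{-k}R$ for some $k\geq0$. Suppose
$O\neq R$. Then $L=R\cap\pi O$ is an ideal properly containing $\pi R$, and
$L^{k+1}\subseteq\pi^{k+1}O\subseteq\pi R$. Thus $R/\pi R$ has a nonzero nilpotent
ideal. This persists under field extensions, so we may now assume that $K$ is
algebraically closed.

The ring $R/\pi R$ is graded by $G/N\cong W$, where
$N=\Gamma^W\times\langle\pi\rangle$ is torsion free. The characters of $W$ act on
it by automorphisms, and the invariant ideals are the graded ones. Summing the
images of a nilpotent ideal and taking a power, we get a nonzero graded ideal of
square zero. So there is a pure $\alpha\in R$, with support outside $\pi S$, such
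that $\pi^{-1}\alpha S\alpha\subseteq R$. Since $(S\supp(\alpha)S)^\vee=S$,
Proposition~\ref{gauss} gives $\pi^{-1}\alpha\in R$, a contradiction. Similarly
$(I:_rI)=R$.
\end{proof}

\begin{corollary}
{\rm (i)} There is a submonoid $S$ of a polycyclic group, satisfying $(*)$, such
that $K[S]$ is not a maximal order for any field $K$.

{\rm (ii)} For each $n\geq2$ there is a submonoid $S$ of a polycyclic group such
that $K[S]$ is a prime maximal order if and only if the characteristic of $K$
does not divide $n$.
\end{corollary}
\begin{proof}
Take $\Gamma$ polycyclic. For (i), let $W=\langle w_1,w_2\rangle$ be the four
group, let $\sigma$ interchange $w_1$ and $w_2$, and put $e=(1+w_1)(1-w_2)$. For
(ii), let $W$ be cyclic of order $n$ and $\sigma=1$. If the characteristic
divides $n$, put $e=\sum_{w\in W}w$.
\end{proof}

These monoids satisfy the ascending chain condition on two-sided divisorial
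ideals, so condition (b) of Theorem~\ref{main} cannot be weakened to that.
Condition (H) is exact for the groups $G=(\Gamma\wr W)\times\mathbb Z$, where now
$\Gamma$ is any nontrivial torsion free polycyclic-by-finite group and
$W\neq\{1\}$ is finite abelian: $(*)$ is sufficient for all orders in $G$ and all
fields if and only if $G$ satisfies (H). Indeed, if $\Delta(\Gamma)=\{1\}$, then
sufficiency fails by Theorem~\ref{counter}. If $\Delta(\Gamma)\ne\{1\}$, then
$C_\Gamma(\Delta(\Gamma))$ has finite index and nontrivial centre, so the
subgroup $C_\Gamma(\Delta(\Gamma))^W\times\mathbb Z$ shows that (H) holds. We have
not determined all polycyclic-by-finite groups in which $(*)$ is always
sufficient, and we do not know whether it is sufficient for all finitely
generated monoids.

\end{document}
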